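\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Neumann Data on an Arbitrary Patch of a Ball\\ Determine Nonnegative $L^1$ Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
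\maketitle

\begin{abstract}
\noindent
We study the Calder\'on problem in a ball of $\RR^n$, $n\ge3$, when currents and voltages are confined to one arbitrarily small open part of the boundary. These data determine every potential that is the sum of a nonnegative $L^1$ function and a complex $L^{n/2}$ function. They also determine every bounded, uniformly positive conductivity in $W^{2,1}$. Both exponents are independent of the dimension, and no unique continuation theorem for the perturbed equation is used. The proof rests on complex geometric optics (CGO) solutions with two poles on the measured patch.

\medskip
\noindent\textbf{Keywords:} Calder\'on problem, local data, Neumann-to-Dirichlet map, integrable potentials, spherical harmonics, trace norm
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge3$, be a bounded Lipschitz domain, and let $\Gamma\subset\del\Omega$ be open and non-empty. Consider the problem
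\begin{equation}\label{eq:bvp}
 -\dv(\gamma\nabla u)+qu=0\ \text{ in }\Omega,\qquad \gamma\del_\nu u=\phi\ \text{ on }\del\Omega,\qquad \supp\phi\subset\bar\Gamma .
\end{equation}
We ask whether the voltages $u|_\Gamma$ produced by the currents $\phi$ determine the coefficients. This is Calder\'on's problem \cite{Ca} for a body that carries electrodes on a small part of its surface and is insulated elsewhere.

For $\Gamma=\del\Omega$, uniqueness of bounded potentials goes back to Sylvester and Uhlmann \cite{SU}. The extension to $L^{n/2}$ is due to Lavine and Nachman, see \cite{DKS}. The partial data theorems of \cite{BU,KSU}, and their Neumann version \cite{Ch}, use an input set and an observation set that together cover the boundary. In that setting Chung and Tzou \cite{CT} reached $L^{n/2}$ potentials for Dirichlet data. Busch and Tzou \cite{BT} did so for Neumann data, and also treated $W^{2,n/2}$ conductivities under extra boundary assumptions. Isakov \cite{Is} used a reflection to handle domains whose inaccessible boundary lies in a plane or a sphere, see also \cite{KS}. His argument needs a point of the sphere outside $\bar\Omega$, so it does not apply to a ball.

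The case of an arbitrary patch was settled in 2026, for Dirichlet data and smooth coefficients, in \cite{OAI}. It has since been extended to bounded potentials; see the account of Feizmohammadi and Krupchyk \cite[\S1]{FK}, who give a second proof in the smooth case.

All these partial data results stay within the range in which the equation has the unique continuation property. For general potentials that range ends at $L^{n/2}$ \cite{JK,KT}, and this is the reason given for the exponent in \cite{BT}. With full data, Chen, Jiang, Liu and Tao recently went well below the scale-critical regularity. They proved uniqueness for bounded $W^{1,2}$ conductivities \cite{CJLT1} and non-uniqueness in $W^{1,p}$ for $p<2$ \cite{CJLT2}. For partial data one might expect the critical exponent to be a real barrier, since information has to be carried from $\Gamma$ to the rest of the body. We show that in a ball it is not: for absorbing potentials, one small patch gives uniqueness down to $L^1$. We know of no earlier partial data result in dimension $n\ge3$ for $L^p$ potentials with $p<n/2$.

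\subsection{Statement of Results}

We call the pair $(\gamma,q)$ \emph{admissible} if $\gamma$ is real and
\begin{gather}
 \gamma\in W^{2,1}(\Omega)\cap L^\infty(\Omega),\qquad \operatorname{ess\,inf}\gamma>0,\label{eq:Agamma}\\
 q=q^++q^0,\qquad 0\le q^+\in L^1(\Omega),\qquad q^0\in L^{n/2}(\Omega;\mathbb C).\label{eq:Aq}
\end{gather}
The energy space and the bilinear form of \eqref{eq:bvp} are
\[
 \cD(\Omega)=\Big\{u\in H^1(\Omega):\int\abs q\abs u^2<\infty\Big\},\qquad
 \cE(u,u')=\int_\Omega\gamma\nabla u\cdot\nabla u'+quu' .
\]
The local Cauchy data set $C^\Gamma_{\gamma,q}$ consists of the pairs $(u|_\Gamma,\phi)$ such that $u\in\cD(\Omega)$, $\phi\in H^{-1/2}(\del\Omega)$ is supported in $\bar\Gamma$, and $\cE(u,u')=\langle\phi,u'\rangle$ for all $u'\in\cD(\Omega)$. When the Neumann problem is uniquely solvable, this is the graph of the local Neumann-to-Dirichlet map.

\begin{theorem}\label{thm:q}
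Let $\Omega\subset\RR^n$ be a ball, $n\ge3$, and let $\Gamma\subset\del\Omega$ be any non-empty open set. If $q_1,q_2$ satisfy \eqref{eq:Aq} and $C^\Gamma_{1,q_1}=C^\Gamma_{1,q_2}$, then $q_1=q_2$.
\end{theorem}

\begin{theorem}\label{thm:gamma}
Let $\Omega$ and $\Gamma$ be as in Theorem~\ref{thm:q}. If $\gamma_1,\gamma_2$ satisfy \eqref{eq:Agamma} and $C^\Gamma_{\gamma_1,0}=C^\Gamma_{\gamma_2,0}$, then $\gamma_1=\gamma_2$.
\end{theorem}

In each theorem the integrability exponent is $1$, the end of the scale. The conductivities may be discontinuous, and nothing is assumed about their boundary values. A gluing argument extends the first theorem to other domains.

\begin{corollary}\label{cor:isakov}
Theorem~\ref{thm:q} remains true if $\Omega$ is a Lipschitz domain contained in a ball $B$ and $\del\Omega\setminus\Gamma$ is a proper subset of $\del B$.
\end{corollary}

These results do not settle the problem for a general domain, since the reflection across a sphere is essential to the proof. In particular they do not contain the results of \cite{CT,BT}. We also do not reach $W^{1,2}$ conductivities, although $W^{2,1}$ has the same scaling.

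Both theorems come from one statement. Put $g=\gamma^{1/2}$. The Gagliardo--Nirenberg inequality gives $\gamma\in H^1$, hence $g\in W^{2,1}\cap H^1$. So
\begin{equation}\label{eq:mu}
 \mu=\Big(\frac{\Delta g}{g}+\frac q\gamma\Big)\dd y-\frac{\del_\nu g}{g}\,\dd S
\end{equation}
is a finite measure on $\bar\Omega$.

\begin{theorem}\label{thm:mu}
Let $\Omega$ and $\Gamma$ be as in Theorem~\ref{thm:q}, and let $(\gamma_j,q_j)$, $j=1,2$, be admissible, with $\gamma_1=\gamma_2$ a.e.\ on $\Gamma$. If the sets $C^\Gamma_{\gamma_j,q_j}$ contain the same pairs with $\phi\in L^2(\Gamma)$, then $\mu_1=\mu_2$.
\end{theorem}

The proof uses the weight $t=\log(\abs{y-y_0}/\abs{y-y_\infty})$, up to an additive constant. This is one of the limiting Carleman weights classified in \cite{DKSU}. We place \emph{both poles $y_0,y_\infty$ on $\Gamma$}. Then $t$ has zero normal derivative on the whole sphere, and it turns the ball into a half-cylinder whose two ends have accessible boundary. The CGO solutions are modelled on $e^{\pm(\ell+(n-2)/2)t}Y$, where $Y$ is a spherical harmonic of degree $\ell$. They grow only polynomially at the poles, and this allows us to show that the local data determine their boundary values.

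For our coefficients we cannot construct such a solution for every $Y$. We construct one for all $Y$ in a subspace of codimension $o(\ell^{n-2})$, and conclude by testing in the trace norm. The idea of discarding this many modes and recovering the coefficient from a trace is due to \cite{CJLT1}, where it is used with linear weights and full data. The reflection is that of \cite{Is}, and the separate treatment of small and large frequencies is in the spirit of \cite{CT,BT}.

Section~\ref{sec:setup} introduces the half-cylinder. In Section~\ref{sec:param} we invert the conjugated operator up to an error of small rank. Section~\ref{sec:poles} extends the equality of the data to solutions with poles, and Section~\ref{sec:cgo} applies this to CGO solutions. The theorems are proved in Section~\ref{sec:uniq}.

\section{Setup}\label{sec:setup}

Until the end of the proof of Theorem~\ref{thm:mu}, its hypotheses are in force and $\Omega$ is the unit ball. Objects without an index refer to either pair of coefficients. We put $\alpha=(n-2)/2$, and $\norm\cdot$ is the $L^2$ norm.

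\subsection{Change of Coordinates}

Consider the finite measure
\[
 m_\Omega=\dd S+\sum_{j=1,2}\Big(\abs{\mu_j}+\big(\abs{\nabla g_j}^2+q_j^++\abs{q_j^0}\big)\dd y\Big)
\]
on $\bar\Omega$. Call $y_0\in\Gamma$ \emph{good} if $\int\abs{y-y_0}^{3/2-n}\,\dd m_\Omega(y)<\infty$. The integral of $\abs{y-y_0}^{3/2-n}$ over $y_0\in\del\Omega$ is bounded uniformly in $y$, so almost every point of $\Gamma$ is good. After a rotation we may assume that $-e_n$ is a good point of $\Gamma$.

The inversion
\[
 \Phi(x)=-e_n+2\frac{x+e_n}{\abs{x+e_n}^2}
\]
maps $\RR^n_+$ onto $\Omega$, sends $\infty$ to $-e_n$, and has conformal factor $\lambda=2\abs{x+e_n}^{-2}$. Let $H=\{x_n=0\}$ and $\Gamma'=H\cap\Phi^{-1}(\Gamma)$. Then $\Gamma'\supset\{p\in H:\abs p>R_0\}$ for some $R_0$.

Fix $p\in\Gamma'$ such that $\Phi(p)$ is good. Constants may depend on $p$. Put
\[
 S=\{\theta\in\mathbb S^{n-1}:\theta_n>0\},\qquad X=\RR\times S,\qquad y=\Phi(p+e^t\theta).
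\]
This identifies $\bar X$ with $\bar\Omega$ minus the poles $\Phi(p)$ and $-e_n$. The Euclidean metric is $\rho^2$ times the product metric, where $\rho=e^t\lambda$. Both $\rho$ and the distance to the nearer pole are comparable to $e^{-\abs t}$. For some $t_0$, the set $\Gamma_0=\del X\cap\{\abs t>t_0\}$ is contained in $\Gamma$.

On $X$, all derivatives, normals and integrals refer to the product metric. Define
\[
 a=\nabla\log g,\qquad b=\alpha\nabla\log\rho,\qquad A=a+b,\qquad D=\nabla-A,\qquad W=\rho^2q/\gamma,
\]
and split $W=W^++W^0$ according to \eqref{eq:Aq}. The field $b$ is smooth and bounded, and it tends to $\mp\alpha\,\dd t$ as $t\to\pm\infty$. The conformal covariance $(\Delta_X-\alpha^2)(\rho^\alpha u)=\rho^{\alpha+2}\Delta_yu$ and a direct computation on $\del X$ give
\begin{equation}\label{eq:b}
 \dv b+\abs b^2=\alpha^2,\qquad b\cdot\nu=\alpha\rho .
\end{equation}
For the same reasons, the measure
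\[
 \tilde\mu=(\dv A+\abs A^2-\alpha^2+W)\,\dd\mathrm{vol}-(A\cdot\nu)\,\dd S
\]
on $\bar X$ is $\rho^{2-n}$ times the measure $\mu-\alpha\,\dd S_{\del\Omega}$ carried over from $\bar\Omega$.

For a positive measure or function $m$ on $\bar X$, write $[m]=\int e^{\abs t/2}\,\dd m$. Since both poles are good,
\begin{equation}\label{eq:moment}
 [\abs{\tilde\mu}]+[\abs a^2]+[W^++\abs{W^0}]<\infty .
\end{equation}
Moreover $W^0\in L^{n/2}(X)$.

In terms of $w=\rho^\alpha gu$ and $w'=\rho^\alpha gu'$, the form becomes
\[
 \cE(w,w')=\int_XDw\cdot Dw'+Www' .
\]
Let $\cD$ be the Hilbert space of functions with $w/g\in H^1(X)$ and
\[
 \norm w_\cD^2=\int_X\abs{Dw}^2+\abs w^2+W^+\abs w^2<\infty .
\]
This norm is equivalent to $(\norm{w/g}_{H^1}^2+\int W^+\abs w^2)^{1/2}$. Functions with compact support in $\bar X$ are dense in $\cD$, and the trace $\cD\to L^2(\del X)$ is bounded. By Hardy's inequality at the poles, $u\mapsto w$ is an isomorphism of $\cD(\Omega)$ onto $\cD$. By Sobolev's inequality, for every $\eps>0$,
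\begin{equation}\label{eq:garding}
 \int\abs{W^0}\abs w^2\le\eps\norm w_\cD^2+C_\eps\norm w^2 .
\end{equation}

Write $Lw=\cE(w,\cdot)$, and identify a function $\phi$ on $\del X$ with the functional $\langle\phi,\cdot\rangle=\int_{\del X}\phi\,\cdot$. The operator $L\colon\cD\to\cD^*$ is the Neumann problem in $\Omega$, which is coercive up to a compact term. Since $\cE$ is symmetric, $\ker L$ is finite-dimensional and the range of $L$ is its annihilator. As $g_1=g_2$ on $\Gamma$, the hypothesis of Theorem~\ref{thm:mu} implies the following.
\begin{itemize}
\item[(H)] If $\phi\in L^2(\Gamma_0)$ has compact support and $w_1\in\cD_1$ solves $L_1w_1=\phi$, then there is $w_2\in\cD_2$ with $L_2w_2=\phi$ and $w_2=w_1$ on $\Gamma_0$.
\end{itemize}

\subsection{Recap of Spherical Harmonics}

Let $\cY_k\subset L^2(S)$ be the space of spherical harmonics of degree $k$ that are even in $\theta_n$, with real orthonormal basis $(Y_{k,i})_i$. These are the Neumann eigenspaces of $S$, and $-\Delta_S+\alpha^2=(k+\alpha)^2$ on $\cY_k$. The addition theorem gives
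\begin{equation}\label{eq:addition}
 \sum_i\Big(\abs{Y_{k,i}}^2+(1+k)^{-2}\abs{\nabla Y_{k,i}}^2\Big)\le C(1+k)^{n-2}\quad\text{on }\bar S .
\end{equation}

Let $r_k\colon\cY_k\to L^2(\del S)$ be the restriction. The space $\cY_k$ is spanned by the products of $C^{m+\alpha}_{k-m}(\theta_n)$ with the harmonic polynomials of degree $m$ in $\theta'$, where $k-m=2i\ge0$. The formulas for the norms of Gegenbauer polynomials and their values at $0$ \cite[\S4.7]{Sz} show that $r_k^*r_k$ has the eigenvalues
\[
 \frac{2(k+\alpha)}{\pi}\,\frac{(i-\frac12)!\;(i+m+\alpha-1)!}{i!\;(i+m+\alpha-\frac12)!}\simeq\Big(\frac{1+k}{1+i}\Big)^{1/2},
\]
with multiplicities $O((1+m)^{n-3})$. Denoting singular values by $s_1\ge s_2\ge\dots$, we conclude that
\begin{equation}\label{eq:restr}
 r_k\text{ is injective},\qquad \norm{r_k}^2\le C(1+k)^{1/2},\qquad \sum_js_j(r_k)^3\le C(1+k)^{n-2}.
\end{equation}

Finally, let $Z_k(\theta\cdot\theta')$ be the kernel of the projection onto all harmonics of degree $k$ on $\mathbb S^{n-1}$. Then $\abs{Z_k}\le Z_k(1)\simeq(1+k)^{n-2}$. By the formulas of Mehler--Heine and Darboux \cite[Theorems 8.1.1 and 8.21.8]{Sz}, as $k\to\infty$,
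\begin{equation}\label{eq:zonal}
 \frac{Z_k(\cos(r/k))}{Z_k(1)}\to\mathcal J(r),\qquad \frac{Z_k(s)}{Z_k(1)}\to0,
\end{equation}
locally uniformly in $r\in\RR$ and $s\in(-1,1)$. Here $\mathcal J$ is the entire function $r^{-(n-3)/2}J_{(n-3)/2}(r)$, normalized by $\mathcal J(0)=1$. It is even, and none of its even Taylor coefficients vanishes.

\section{Parametrices}\label{sec:param}

Let $\ell$ be a large integer and $\tau=\ell+\alpha+\frac14$. Constants do not depend on $\ell$ unless we say so. The conjugated form is
\[
 \cE_\tau(w,z)=\cE(e^{\tau t}w,e^{-\tau t}z)=\int_X(Dw+\tau w\,\dd t)\cdot(Dz-\tau z\,\dd t)+Wwz .
\]
Its free counterpart is
\[
 \cE^0_\tau(w,z)=\int_X(\nabla w+\tau w\,\dd t)\cdot(\nabla z-\tau z\,\dd t)+\alpha^2wz,\qquad P_\tau=-(\del_t+\tau)^2-\Delta_S+\alpha^2 .
\]
On $e^{ist}\cY_k$ the operator $P_\tau$ is multiplication by
\begin{equation}\label{eq:symbol}
 \sigma(s,k)=(k-\ell-\tfrac14-is)(k+\alpha+\tau+is),\qquad \abs{\sigma(s,k)}\ge c\tau(1+\abs{k-\ell}+\abs s).
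\end{equation}

Let $\cN=\bigcap_NH^N(X)$, which is contained in $\cD$ by \eqref{eq:moment}. By \eqref{eq:symbol} and elliptic regularity, each $\phi\in C_c^\infty(\del X)$ determines a unique $G_\tau\phi\in\cN$ with $P_\tau G_\tau\phi=0$ and $\del_\nu G_\tau\phi=\phi$. Everything in this section also holds with $-\tau$ in place of $\tau$, by the substitution $t\mapsto-t$.

Let $w\in\cN$ and $z\in\cD$. Then $\nabla z=Dz+Az\in L^2+L^1$, so $\cE^0_\tau(w,z)$ is defined and equals $\int(P_\tau w)z+\langle\del_\nu w,z\rangle$. Expanding the products gives
\[
 \cE_\tau(w,z)-\cE^0_\tau(w,z)=\cE_\tau(z,w)-\cE^0_\tau(z,w)=Q(w,z),
\]
where
\begin{equation}\label{eq:Q}
 Q(w,z)=\int_X-(A\cdot\nabla w)z-wA\cdot Dz+(W-\alpha^2)wz .
\end{equation}
If also $z\in\cN$, the divergence theorem gives $Q(w,z)=\int wz\,\dd\tilde\mu$.

For a finite positive measure $m$ on $\bar X$ and $w\in\cN$, put
\[
 \norm w_m^2=\int\big(\abs w^2+\tau^{-2}\abs{\nabla w}^2\big)\,\dd m .
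\]
Let $\Pi$ be the orthogonal projection in $L^2(X)$ onto the frequencies $s^2+(k+\alpha)^2\le M^2\tau^2$, where the constant $M$ is fixed in the next lemma. Put
\[
 \cX=\Pi L^2(X)\subset\cN,\qquad \cD_\hi=\cD\cap\ker\Pi,\qquad\text{so that}\quad\cD=\cX\oplus\cD_\hi .
\]
Elements of $\cX$ satisfy the Neumann condition, and $P_{\pm\tau}\cX\subset\cX$. Hence $\cE_\tau^0(v,h)=\cE^0_\tau(h,v)=0$ for $v\in\cX$ and $h\in\cD_\hi$.

\subsection{Large Frequencies}

This is the step that uses the sign of $q^+$ and the bounds on $\gamma$.

\begin{lemma}\label{lem:coercive}
There is $M$ such that, for large $\ell$ and all $h\in\cD_\hi$,
\[
 \norm h\le\frac1{2\tau}\norm h_\cD,\qquad \norm h_{L^2(\del X)}^2\le\frac C\tau\norm h_\cD^2,\qquad \operatorname{Re}\cE_\tau(h,\bar h)\ge\tfrac12\norm h_\cD^2 .
\]
\end{lemma}

\begin{proof}
Since $\Pi h=0$,
\[
 \norm h^2\le C\int h\,\overline{h/g}=C\int h\,\overline{(1-\Pi)(h/g)}\le\frac{C}{M\tau}\norm h\,\norm h_\cD .
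\]
For large $M$ this is the first bound. The second follows from it and from the inequality $\norm u_{L^2(\del X)}^2\le C\norm u\norm u_{H^1}$, applied to $u=h/g$. Finally,
\[
 \operatorname{Re}\cE_\tau(h,\bar h)\ge\norm h_\cD^2-(1+\tau^2)\norm h^2-\int\abs{W^0}\abs h^2,
\]
and we apply the first bound and \eqref{eq:garding} with $\eps=\frac18$.
\end{proof}

\begin{lemma}\label{lem:cross}
There are positive measures $m'_\ell$ with $[m'_\ell]\to0$ such that
\[
 \abs{Q(w,h)}\le\norm w_{m'_\ell}\norm h_\cD\qquad\text{for }w\in\cN,\ h\in\cD_\hi .
\]
\end{lemma}

\begin{proof}
Let $\eps>0$. By \eqref{eq:moment} we can write $a=a^\flat+a^\sharp$ and $W=W^\flat+W^\sharp$, where $a^\flat$ is smooth, $W^\flat$ is bounded, both have compact support in $\bar X$, and
\[
 \abs{W^\sharp}\le\abs W,\qquad [\abs{a^\sharp}^2+\abs{W^\sharp}]\le\eps .
\]
In \eqref{eq:Q}, integrate by parts the terms that contain $A^\flat=a^\flat+b$. Using \eqref{eq:b}, we obtain
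\[
 Q(w,h)=\int_XUwh-\int_{\del X}(A^\flat\cdot\nu)wh-\int_X(a^\sharp\cdot\nabla w)h-\int_Xw\,a^\sharp\cdot Dh+\int_XW^\sharp wh,
\]
where $U=\dv a^\flat+a^\flat\cdot A+a\cdot b+W^\flat$. We have $\int\abs W\abs h^2\le C\norm h_\cD^2$. So Lemma~\ref{lem:coercive} and the Cauchy--Schwarz inequality give $\abs{Q(w,h)}\le C\norm w_m\norm h_\cD$, with $C$ independent of $\eps$ and
\[
 m=\big(\abs{a^\sharp}^2+\abs{W^\sharp}+\tau^{-2}\abs U^2\big)\dd\mathrm{vol}+\tau^{-1}\abs{A^\flat\cdot\nu}^2\dd S .
\]
By \eqref{eq:b} and \eqref{eq:moment}, $[m]\le\eps+C_\eps/\tau$. Let $\eps\to0$ slowly as $\ell\to\infty$.
\end{proof}

By the Lax--Milgram lemma, each $w\in\cN$ determines $Tw\in\cD_\hi$ with
\begin{equation}\label{eq:T}
 \cE_\tau(Tw,h)=-Q(w,h)\quad\text{for all }h\in\cD_\hi,
\end{equation}
and $\norm{Tw}_\cD\le2\norm w_{m_\ell'}$. Define the effective perturbation
\[
 Q^\eff(w,w')=\int ww'\,\dd\tilde\mu+Q(w',Tw),\qquad w,w'\in\cN .
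\]
Its second term is bounded by $2\norm w_{m'_\ell}\norm{w'}_{m'_\ell}$.

\subsection{Small Frequencies}

Give $\cX$ the Hilbert norm $\norm v_\cX=\norm{\abs{P_\tau}^{1/2}v}$. We have $\abs{\sigma(-s,k)}=\abs{\sigma(s,k)}$. So the pairing $(v,v')\mapsto\int(P_\tau v)v'$ identifies $\cX$ isometrically with its dual.

By \eqref{eq:symbol},
\[
 \sum_{k\le M\tau}\int_{\abs s\le M\tau}\frac{\dd s}{\abs{\sigma(s,k)}}\le C,\qquad
 \sup_s\sum_{k\le M\tau}\frac{(1+k)^{1/2}}{\abs{\sigma(s,k)}}\le C\tau^{-1/2}\log\tau .
\]
Together with \eqref{eq:addition}, \eqref{eq:restr} and the Cauchy--Schwarz inequality, these bounds give, for $v\in\cX$,
\begin{gather}
 \abs{v}^2+\tau^{-2}\abs{\nabla v}^2\le C\ell^{n-2}\norm v_\cX^2\quad\text{at every point of }\bar X,\label{eq:pointwise}\\
 \norm v^2+\norm v_{L^2(\del X)}^2\le C\tau^{-1/2}\log\tau\;\norm v_\cX^2 .\label{eq:small}
\end{gather}

\begin{lemma}\label{lem:low}
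There are positive measures $m_\ell$ with $[m_\ell]\to0$, and closed subspaces $\cX_0\subset\cX$ of codimension $o(\ell^{n-2})$, such that for large $\ell$, all $v,v'\in\cX_0$ and all $w,w'\in\cN$,
\begin{gather}
 \abs{Q^\eff(v,v')}\le\tfrac12\norm v_\cX\norm{v'}_\cX,\label{eq:low1}\\
 \abs{Q^\eff(w,v)},\ \abs{Q^\eff(v,w)}\le\norm w_{m_\ell}\norm v_\cX,\label{eq:low2}\\
 \Big\lvert Q^\eff(w,w')-\int ww'\,\dd\tilde\mu\Big\rvert\le\norm w_{m_\ell}\norm{w'}_{m_\ell}.\label{eq:low3}
\end{gather}
\end{lemma}

\begin{proof}
The measure $\tilde\mu$ has an interior density and a boundary density. Truncate both at a height that grows slowly with $\ell$. By \eqref{eq:moment} and \eqref{eq:small} we obtain $\tilde\mu=\mu^\flat+\mu^\sharp$ with $\abs{\mu^\flat}\le\abs{\tilde\mu}$, $[\abs{\mu^\sharp}]\to0$, and
\[
 \norm v_{L^2(\abs{\mu^\flat})}\le\delta_\ell\norm v_\cX\quad\text{on }\cX,\qquad\delta_\ell\to0 .
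\]
Put $m''=2m'_\ell+\abs{\mu^\sharp}$. Then
\[
 \abs{Q^\eff(w,w')}\le\norm w_{L^2(\abs{\mu^\flat})}\norm{w'}_{L^2(\abs{\mu^\flat})}+\norm w_{m''}\norm{w'}_{m''}.
\]
By \eqref{eq:pointwise}, the map $v\mapsto(v,\tau^{-1}\nabla v)$ from $\cX$ to $L^2(m'')$ has squared Hilbert--Schmidt norm at most $C\ell^{n-2}[m'']=o(\ell^{n-2})$. So only $o(\ell^{n-2})$ of its singular values exceed $\frac12$. Let $\cX_0$ be the orthogonal complement of the corresponding singular vectors. Then $\norm v_{m''}\le\frac12\norm v_\cX$ on $\cX_0$, and the three estimates hold with $m_\ell=2(\delta_\ell^2\abs{\tilde\mu}+m'')$.
\end{proof}

\subsection{Combined Parametrix}

\begin{proposition}\label{prop:green}
For large $\ell$ there is a subspace $\mathcal F_\tau\subset C_c^\infty(\del X)$ of codimension $o(\ell^{n-2})$ with the following property. For each $\phi\in\mathcal F_\tau$ there is $w\in\cD$ such that $\cE_\tau(w,z)=\langle\phi,z\rangle$ for all $z\in\cD$ and, for all $\phi'\in C_c^\infty(\del X)$,
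\begin{equation}\label{eq:born}
 \Big\lvert\langle\phi',w\rangle-\langle\phi',G_\tau\phi\rangle+\int G_\tau\phi\;G_{-\tau}\phi'\,\dd\tilde\mu\Big\rvert
 \le3\norm{G_\tau\phi}_{m_\ell}\norm{G_{-\tau}\phi'}_{m_\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Put $w^0=G_\tau\phi$. We look for a solution of the form
\[
 w=w^0+v+T(w^0+v),\qquad v\in\cX .
\]
By \eqref{eq:T}, the equation holds for all test functions $z\in\cD_\hi$, whatever $v$ is. For test functions $z=v'\in\cX$ it reads
\begin{equation}\label{eq:reduced}
 \int(P_\tau v)v'+Q^\eff(w^0+v,v')=0 .
\end{equation}
Let $\Pi_0$ be the orthogonal projection of $\cX$ onto $\cX_0$. By \eqref{eq:low1}, \eqref{eq:low2} and a Neumann series, the modified problem
\[
 \int(P_\tau v)v'+Q^\eff(w^0+\Pi_0v,\Pi_0v')=0\quad\text{for all }v'\in\cX
\]
has a unique solution $v$. It depends linearly on $\phi$, and $\norm v_\cX\le2\norm{w^0}_{m_\ell}$. Let $\mathcal F_\tau$ be the set of $\phi$ for which
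\[
 v\in\cX_0\qquad\text{and}\qquad Q^\eff(w^0+v,v')=0\ \text{ for all }v'\in\cX_0^\perp .
\]
These are at most $2\operatorname{codim}\cX_0$ linear conditions, and they turn the modified problem into \eqref{eq:reduced}.

Now put $w'=G_{-\tau}\phi'$. Green's formula gives $\langle\phi,w'\rangle=\cE^0_\tau(w^0,w')=\langle\phi',w^0\rangle$ and
\[
 \langle\phi',w\rangle=\cE_\tau^0(w,w')=\cE_\tau(w,w')-Q(w',w)=\langle\phi',w^0\rangle-Q^\eff(w^0+v,w').
\]
So \eqref{eq:born} follows from \eqref{eq:low2} and \eqref{eq:low3}.
\end{proof}

\section{Cauchy Data of Solutions with Poles}\label{sec:poles}

For a Lipschitz function $\varphi(t)$, let $\cD^\varphi=e^\varphi\cD$, with norm $\norm{e^{-\varphi}z}_\cD$. The form $\cE$ is bounded on $\cD^\varphi\times\cD^{-\varphi}$. Proposition~\ref{prop:green} produces solutions $e^{\tau t}w\in\cD^{\tau t}$, while (H) concerns only solutions of finite energy. This section closes the gap. Here $\tau$ is fixed and constants may depend on it.

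\begin{lemma}\label{lem:obs}
There are $C$ and $R$ with the following property. Let $\abs{\varphi'}\le\tau$, $\varphi(0)=0$ and $z\in\cD^{\tau\abs t}$. Then
\begin{equation}\label{eq:obs}
 \norm z_{\cD^\varphi}\le C\Big(\norm{Lz}_{(\cD^{-\varphi})^*}+\norm{e^{-\varphi}z}_{L^2(\Gamma_0)}+\norm z_{L^2(\abs t<R)}\Big).
\end{equation}
In particular, $z\in\cD^\varphi$ whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
For integers $j$ let $I_j^k=(j-k,j+k+1)\times S$. Write $\norm z_{\cD(I)}$ for the norm obtained by integrating over $I$ only. Write $\norm{Lz}_I$ for the norm of $Lz$ on test functions in $\cD$ that vanish outside $I$. Testing with $\chi(t)^2\bar z$, for a cutoff $\chi$, and using \eqref{eq:garding}, we get
\begin{equation}\label{eq:cacc}
 \norm z_{\cD(I_j^0)}\le C\big(\norm z_{L^2(I_j^1)}+\norm{Lz}_{I_j^1}\big),
\end{equation}
uniformly in $j$.

We claim that for every $\eps>0$ there is $C_\eps$ such that, for $\abs j\ge C_\eps$,
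\begin{equation}\label{eq:box}
 \norm z_{L^2(I_j^1)}\le\eps\norm z_{\cD(I_j^2)}+C_\eps\big(\norm{Lz}_{I_j^2}+\norm z_{L^2(\del X\cap\bar I_j^2)}\big).
\end{equation}
Suppose not. Then there are $j_k\to+\infty$ or $j_k\to-\infty$, and functions $z_k$, for which the left-hand side equals $1$, $\norm{z_k}_{\cD(I^2_{j_k})}\le1/\eps$, and the last two norms tend to $0$. Translate $I_{j_k}^2$ to $I_0^2$.

By \eqref{eq:moment}, the translates of $a$ tend to $0$ in $L^2(I_0^2)$, and those of $W$ tend to $0$ in $L^1(I_0^2)$. Along a subsequence, the translates of $g$ therefore converge a.e.\ to a positive constant, and $z_k/g$ converges weakly in $H^1$. Hence $z_k\to z$ in $L^2$, where $z\in H^1(I_0^2)$ is non-zero and has zero trace on $\del X$. Also $Dz_k\rightharpoonup\nabla z\pm\alpha z\,\dd t$ in $L^2$.

Let $\zeta$ be smooth up to $\del X$ and vanish near $t=-2$ and $t=3$. Then $D\zeta\to\nabla\zeta\pm\alpha\zeta\,\dd t$ in $L^2$, and
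\[
 \Big\lvert\int Wz_k\zeta\Big\rvert\le\norm\zeta_{L^\infty}\norm W_{L^1(I^2_0)}^{1/2}\Big(\int_{I_0^2}\abs W\abs{z_k}^2\Big)^{1/2}\to0 .
\]
So $\int\nabla z\cdot\nabla\zeta+\alpha^2z\zeta=0$. The extension of $z$ by zero to $(-2,3)\times\mathbb S^{n-1}$ thus solves $(\Delta-\alpha^2)z=0$. It is real-analytic, so it vanishes. This contradiction proves \eqref{eq:box}.

Put $n_j=\norm z_{\cD(I_j^0)}$. For large $\abs j$, \eqref{eq:cacc} and \eqref{eq:box} give
\[
 n_j\le C\eps\sum_{\abs{i-j}\le2}n_i+C_\eps'\big(\norm{Lz}_{I_j^2}+\norm z_{L^2(\Gamma_0\cap\bar I_j^2)}\big).
\]
For the other $j$ use \eqref{eq:cacc} alone. Let $\varphi_N=\max(\varphi,\tau\abs t-N)$. This function is $\tau$-Lipschitz, and $\sum e^{-2\varphi_N(j)}n_j^2$ is finite. Multiply by $e^{-\varphi_N(j)}$ and take the $\ell^2$ norm in $j$. If $\eps e^{2\tau}$ is small, the first term on the right is absorbed. The others are bounded by the right-hand side of \eqref{eq:obs}, because $\varphi_N\ge\varphi$ and the sets $I_j^2$ have bounded overlap. Let $N\to\infty$.
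\end{proof}

\begin{proposition}\label{prop:recip}
Let $\phi,\phi'\in C_c^\infty(\Gamma_0)$. Suppose that $w\in\cD_1^{\tau t}$ and $w'\in\cD_2^{-\tau t}$ solve $L_1w=\phi$ and $L_2w'=\phi'$. Then $\langle\phi',w\rangle=\langle\phi,w'\rangle$.
\end{proposition}

\begin{proof}
Put $\varphi=\tau\abs t$. Let $\mathcal S$ be the space of pairs $(v,\psi)$ such that $v\in\cD_1$, $\psi\in L^2(\Gamma_0)$ has compact support, and $L_1v=\psi$. We first show that $(w,\phi)$ lies in the closure of $\mathcal S$ in $\cD_1^\varphi\times e^\varphi L^2(\Gamma_0)$.

Let $(F,f)\in(\cD_1^\varphi)^*\times e^{-\varphi}L^2(\Gamma_0)$ annihilate $\mathcal S$. Then $F$ annihilates $\ker L_1$, so $F=L_1z$ for some $z\in\cD_1$. If $\psi$ has compact support and annihilates $\ker L_1$, then $(v,\psi)\in\mathcal S$ for some $v$, and
\[
 0=F(v)+\langle\psi,f\rangle=\langle\psi,z+f\rangle .
\]
As $\ker L_1$ is finite-dimensional, $z+f$ agrees on $\Gamma_0$ with an element of $\ker L_1$. Subtracting that element from $z$, we may assume that $z=-f$ on $\Gamma_0$. Lemma~\ref{lem:obs}, with the weight $-\varphi$, now gives $z\in\cD_1^{-\varphi}$. Therefore
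\[
 F(w)+\langle\phi,f\rangle=\cE_1(z,w)-\langle\phi,z\rangle=0,
\]
and the Hahn--Banach theorem gives the claim.

Next consider the map
\[
 \cD_2^\varphi\to(\cD_2^{-\varphi})^*\times e^\varphi L^2(\Gamma_0),\qquad z\mapsto(L_2z,z|_{\Gamma_0}).
\]
Its range is closed, by \eqref{eq:obs} and the compactness of $\cD_2^\varphi\to L^2(\abs t<R)$. By (H), the range contains $(\psi,v|_{\Gamma_0})$ for each $(v,\psi)\in\mathcal S$. So there is $\tilde w\in\cD_2^\varphi$ with $L_2\tilde w=\phi$ and $\tilde w=w$ on $\Gamma_0$. Since $w|_{\Gamma_0}\in e^{\tau t}L^2$, Lemma~\ref{lem:obs} with the weight $\tau t$ gives $\tilde w\in\cD_2^{\tau t}$. Hence
\[
 \langle\phi',w\rangle=\langle\phi',\tilde w\rangle=\cE_2(w',\tilde w)=\langle\phi,w'\rangle.\qedhere
\]
\end{proof}

\section{CGO Solutions}\label{sec:cgo}

Let $F$ be the push-forward of $\tilde\mu_1-\tilde\mu_2$ under $(t,\theta)\mapsto\theta$. It is a finite measure on $\bar S$, with a density $F_0$ on $S$ and a density $F_1$ on $\del S$. Let $\mathcal A_\ell$ be the matrix of the bilinear form
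\[
 \mathcal A_\ell(Y,Y')=\int_{\bar S}YY'\,\dd F,\qquad Y,Y'\in\cY_\ell,
\]
in the basis $(Y_{\ell,i})_i$.

\begin{proposition}\label{prop:trace}
The trace norm of $\mathcal A_\ell$ is $o(\ell^{n-2})$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: incoming waves.} Let $\phi\in C_c^\infty(\del X)$ be supported in $0<t<1$. For $t>1$, the function $G_\tau\phi$ is a sum of those modes $e^{(\pm(k+\alpha)-\tau)t}\cY_k$ that decay. On $\cY_\ell$, the inverse of $P_\tau$ is convolution with
\[
 -1_{t>0}\,e^{-\tau t}\,\frac{\sinh((\ell+\alpha)t)}{\ell+\alpha}.
\]
Consequently, as $t\to+\infty$,
\[
 G_\tau\phi=e^{-t/4}Y+O(e^{-5t/4}),\qquad Y=-\frac1{2(\ell+\alpha)}\sum_i\langle\phi,e^{t/4}Y_{\ell,i}\rangle\,Y_{\ell,i},
\]
and the expansion may be differentiated. The map $\phi\mapsto Y$ is onto $\cY_\ell$, because $r_\ell$ is injective. Fix a linear right inverse $Y\mapsto\phi_Y$. For $R>t_0+1$ put
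\[
 \phi_Y^+(t,\theta)=e^{R/4}\phi_Y(R+t,\theta),\qquad \phi_Y^-(t,\theta)=e^{R/4}\phi_Y(R-t,\theta),\qquad w^\pm_Y=G_{\pm\tau}\phi^\pm_Y .
\]
The sources $\phi_Y^\pm$ belong to $C_c^\infty(\Gamma_0)$. For fixed $\ell$ and $Y$, the functions $w_Y^\pm$ and their gradients are $O(e^{\mp t/4})$, uniformly in $R$. As $R\to\infty$ they converge pointwise to $e^{\mp t/4}Y$ and its gradient.

\emph{Step 2: all but a few singular values.} Apply Proposition~\ref{prop:green} to the first pair of coefficients with $\tau$, and to the second pair with $-\tau$. Let $m_\ell$ now denote the sum of the two measures, and let $J_\ell=o(\ell^{n-2})$ bound the two codimensions. Neither depends on $R$.

There are subspaces $V^\pm\subset\cY_\ell$ of codimension at most $J_\ell$ such that, for $Y\in V^+$ and $Y'\in V^-$, the proposition applies to $\phi_Y^+$ and to $\phi_{Y'}^-$. Call the solutions $w$ and $w'$. Proposition~\ref{prop:recip}, applied to the CGO solutions $e^{\tau t}w$ and $e^{-\tau t}w'$, gives $\langle\phi^-_{Y'},w\rangle=\langle\phi^+_Y,w'\rangle$. Green's formula gives $\langle\phi^-_{Y'},w^+_Y\rangle=\langle\phi^+_Y,w^-_{Y'}\rangle$. Subtracting the two instances of \eqref{eq:born}, we find that
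\[
 \mathcal A^R_\ell(Y,Y'):=\int w_Y^+w^-_{Y'}\,\dd(\tilde\mu_1-\tilde\mu_2)
\]
satisfies
\[
 \abs{\mathcal A^R_\ell(Y,Y')}\le6\norm{w_Y^+}_{m_\ell}\norm{w^-_{Y'}}_{m_\ell}\qquad\text{on }V^+\times V^- .
\]
Thus, up to a matrix of rank at most $2J_\ell$, $\mathcal A_\ell^R$ is a product of two Hilbert--Schmidt operators and an operator of norm at most $6$. This gives
\[
 \sum_{j>2J_\ell}s_j(\mathcal A_\ell^R)\le6\Big(\sum_i\norm{w^+_{Y_{\ell,i}}}^2_{m_\ell}\Big)^{1/2}\Big(\sum_i\norm{w^-_{Y_{\ell,i}}}^2_{m_\ell}\Big)^{1/2}.
\]
Keep $\ell$ fixed and let $R\to\infty$. By Step 1, dominated convergence and \eqref{eq:addition},
\[
 \sum_{j>2J_\ell}s_j(\mathcal A_\ell)\le C\ell^{n-2}[m_\ell]=o(\ell^{n-2}).
\]

\emph{Step 3: the largest singular values.} Given $\eps>0$, write $F=F^\flat+F^\sharp$, where $F^\sharp$ has total variation at most $\eps$ and both densities of $F^\flat$ are bounded by some $N$. The sum of the $2J_\ell$ largest singular values is a norm, so we may estimate the pieces separately.

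By \eqref{eq:addition}, $F^\sharp$ contributes at most $C\eps\ell^{n-2}$. The interior part of $F^\flat$ contributes at most $2NJ_\ell$. By H\"older's inequality for Schatten norms and \eqref{eq:restr}, its boundary part contributes at most
\[
 N(2J_\ell)^{1/3}\Big(\sum_js_j(r_\ell)^3\Big)^{2/3}\le CNJ_\ell^{1/3}\ell^{2(n-2)/3}=o(\ell^{n-2}).
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniqueness of Coefficients}\label{sec:uniq}

Large-degree limits of the matrices $\mathcal A_\ell$ see the averages of $F$ over great circles, as in \cite{We}. In our coordinates these are integrals over two-planes through $p$.

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
\emph{Step 1: one pair of poles.} Let $\iota$ be the reflection $\theta_n\mapsto-\theta_n$, let $\Theta$ be a real antisymmetric matrix, and put
\[
 K_\ell(\theta,\theta')=\sum_{\kappa,\kappa'\in\{0,1\}}Z_\ell\big(\iota^\kappa\theta\cdot e^{\Theta/\ell}\iota^{\kappa'}\theta'\big).
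\]
On $\mathbb S^{n-1}$ this is four times the kernel of a unitary operator compressed to the harmonics that are even in $\theta_n$. Hence $K_\ell(\theta,\theta')=\sum B_{ii'}Y_{\ell,i}(\theta)Y_{\ell,i'}(\theta')$ with $\norm B\le2$. Proposition~\ref{prop:trace} gives
\[
 \frac1{Z_\ell(1)}\int_{\bar S}K_\ell(\theta,\theta)\,\dd F(\theta)\to0 .
\]
The ratio $K_\ell(\theta,\theta)/Z_\ell(1)$ is bounded by $4$. By \eqref{eq:zonal}, it tends to $\mathcal J(\abs{\Theta\theta})+\mathcal J(\abs{\Theta\iota\theta})$ on $S\setminus\{e_n\}$, and to $4\mathcal J(\abs{\Theta\theta})$ on $\del S$. So $\int\mathcal J(\abs{\Theta\theta})\,\dd F^*=0$, where $F^*$ is the measure on $\mathbb S^{n-1}$ given by
\[
 \int\psi\,\dd F^*=\int_S(\psi+\psi\circ\iota)F_0+4\int_{\del S}\psi F_1 .
\]
Scaling $\Theta$ and expanding $\mathcal J$, we get $\int\abs{\Theta\theta}^{2k}\dd F^*=0$ for all $k\ge0$. In particular $F^*$ annihilates all rotations of $(\theta_1^2+\theta_2^2)^k$. As $n\ge3$, this polynomial is not divisible by $\abs\theta^2$, so it has a non-zero component among the harmonics of degree $2k$. These form an irreducible representation of $SO(n)$, so $F^*$ annihilates all of them. Hence $F^*$ annihilates every continuous $\psi$ with $\psi(-\theta)=\psi(\theta)$.

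Now let $p$ vary. Carry $\mu_1-\mu_2$ to $\bar\RR^n_+$ by $\Phi$, multiply it by $\lambda^{2-n}$, and write the result as $f_0\,\dd x+f_1\,\dd x'$, where $\dd x'$ is Lebesgue measure on $H$. Define a measure on $\RR^n$ by
\[
 f=f_0(x',\abs{x_n})\,\dd x+4f_1\,\dd x' .
\]
It does not depend on $p$. Since $-e_n$ is good,
\begin{equation}\label{eq:fdecay}
 \int(1+\abs x)^{2-n}\,\dd\abs f<\infty .
\end{equation}
Recall that $\rho=\abs{x-p}\lambda$. We have therefore shown that, for a.e.\ $p\in\Gamma'$ and every even continuous $\psi$ on $\mathbb S^{n-1}$,
\begin{equation}\label{eq:cone}
 \int\abs{x-p}^{2-n}\psi\Big(\frac{x-p}{\abs{x-p}}\Big)\,\dd f(x)=0 .
\end{equation}

\emph{Step 2: two-planes.} Let $E$ range over the two-dimensional subspaces of $\RR^n$, with the invariant probability measure $\dd E$, and let $\omega_E$ be Lebesgue measure on $E$. If $\beta$ is continuous, then
\begin{equation}\label{eq:fuglede}
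 \int\beta(E)\,\omega_E\,\dd E=\abs x^{2-n}\psi_\beta(x/\abs x)\,\dd x .
\end{equation}
Here $\psi_\beta(\theta)$ is a fixed positive multiple of the average of $\beta$ over the planes containing $\theta$. It is even and continuous.

Let $c_E$ be the length of the projection of $e_n$ onto $E$; the function $1/c_E$ is integrable. For $c_E\ne0$ and $\chi\in C_c(\Gamma')$, the convolution of $\chi\,\dd x'$ with $\omega_E$ is the continuous function
\[
 \chi_E(x)=\frac1{c_E}\int_{(x+E)\cap H}\chi,
\]
where the integral is over a line. By \eqref{eq:fuglede},
\[
 \int\beta(E)\chi_E(x)\,\dd E=\int_H\chi(p)\abs{x-p}^{2-n}\psi_\beta\Big(\frac{x-p}{\abs{x-p}}\Big)\,\dd p .
\]
This holds for every $x$, because both sides are continuous. The right-hand side is $O((1+\abs x)^{2-n})$, also when $\beta$ and $\chi$ are replaced by their absolute values. So \eqref{eq:fdecay}, \eqref{eq:cone} and Fubini's theorem give
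\[
 \int\beta(E)\int\chi_E\,\dd f\,\dd E=0\qquad\text{for all }\beta .
\]
Let $\chi$ run through a countable family that contains cutoffs exhausting $\Gamma'$ and is uniformly dense among the functions supported in each member of that exhaustion. We conclude that, for a.e.\ $E$, the function $\chi_E$ is $\abs f$-integrable and $\int\chi_E\,\dd f=0$ for all $\chi\in C_c(\Gamma')$.

Fix such an $E$ and a unit vector $e\in E\cap H$. Take $\eta\in C_c((R_0,\infty))$ with integral $1$. For $\Psi\in C_c^\infty(\RR^n)$, put
\[
 \chi(p)=c_E\,(\Psi*\omega_E)(p)\,\eta(p\cdot e),\qquad p\in H .
\]
Then $\chi\in C_c(\Gamma')$. The functions $\chi_E$ and $\Psi*\omega_E$ are invariant under translation by $E$ and agree on $H$, so they are equal. Thus $\int\Psi*\omega_E\,\dd f=0$ for a.e.\ $E$. Integrating in $E$ and using \eqref{eq:fdecay} and \eqref{eq:fuglede} once more, we obtain
\[
 \int\big(\Psi*\abs x^{2-n}\big)\,\dd f=0 .
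\]
Taking $\Psi=\Delta\Psi_0$ with $\Psi_0\in C_c^\infty(\RR^n)$ shows that $f=0$. Hence $f_0=f_1=0$, that is, $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
When $\gamma=1$ we have $\mu=q\,\dd y$, so this is a special case of Theorem~\ref{thm:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
By Lemma~\ref{lem:boundary} in the appendix, $\gamma_1=\gamma_2$ on $\Gamma$. So Theorem~\ref{thm:mu} gives $\mu_1=\mu_2$. By \eqref{eq:mu} and bounded approximation,
\[
 \int_\Omega\nabla g_j\cdot\nabla\zeta+\int g_j\zeta\,\dd\mu_j=0\qquad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
\]
Let $h=\log(g_1/g_2)$. Take $\zeta=g_2h$ for $j=1$ and $\zeta=g_1h$ for $j=2$, and subtract. This gives $\int g_1g_2\abs{\nabla h}^2=0$. So $h$ is constant, and it vanishes on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isakov}]
Extend $q_1,q_2$ by zero to $B$. The set $\Gamma_B=\del B\setminus(\del\Omega\setminus\Gamma)$ is open in $\del B$ and non-empty. If $v\in H^1(\Omega)$ has zero trace on $\Gamma$, then $\chi v\in H_0^1(\Omega)$ for every smooth $\chi$ vanishing near $\del\Omega\setminus\Gamma$. So the extension of such a $v$ by zero lies in $H^1(B)$ and has zero trace on $\Gamma_B$.

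Let $u_1$ solve the problem for $q_1$ in $B$ with current $\phi\in L^2(\Gamma_B)$. For $v\in H^1(\Omega)$ with an extension $\tilde v\in H^1(B)$, put
\[
 \psi(v)=\int_{\Gamma_B}\phi\tilde v-\int_{B\setminus\Omega}\nabla u_1\cdot\nabla\tilde v .
\]
By the equation for $u_1$, this does not depend on the extension. It vanishes when $v=0$ on $\Gamma$, so $\psi\in H^{-1/2}(\del\Omega)$ is supported in $\bar\Gamma$. The equation for $u_1$ also shows that $(u_1|_\Gamma,\psi)\in C^\Gamma_{1,q_1}$.

Let $u_2$ be a solution for $q_2$ in $\Omega$ with the same data, and extend it by $u_1$ to $B$. The result lies in $H^1(B)$, equals $u_1$ on $\Gamma_B$, and solves the problem for $q_2$ in $B$ with current $\phi$. The argument is symmetric in $q_1,q_2$, so Theorem~\ref{thm:mu} applies in $B$.
\end{proof}

\appendix
\section{Boundary Determination}

The following is a Neumann version of Brown's theorem \cite{Br}.

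\begin{lemma}\label{lem:boundary}
Under the hypotheses of Theorem~\ref{thm:gamma}, $\gamma_1=\gamma_2$ a.e.\ on $\Gamma$.
\end{lemma}

\begin{proof}
In the coordinates $x\in\RR^n_+$ the energy is $\cE_j(u,u)=\int\kappa_j\abs{\nabla u}^2$, where $\kappa_j=\lambda^{n-2}\gamma_j\circ\Phi$. Let $v,\psi\in C_c^\infty(\RR^n)$ be real and supported near a point of $\Gamma'$, and put $J=(\del_n\psi)e_1-(\del_1\psi)e_n$. This field is divergence free. So the current $\phi=J\cdot\nu$ has mean zero, and $\langle\phi,u\rangle=\int_{\RR^n_+}J\cdot\nabla u$.

Let $u_j$ be real solutions with current $\phi$. The hypothesis implies that $I=\langle\phi,u_j\rangle=\cE_j(u_j,u_j)$ does not depend on $j$. By the Cauchy--Schwarz inequality,
\[
 \Big(\int J\cdot\nabla v\Big)^2=\cE_1(u_1,v)^2\le I\int\kappa_1\abs{\nabla v}^2,\qquad
 I^2=\Big(\int J\cdot\nabla u_2\Big)^2\le I\int\kappa_2^{-1}\abs J^2 .
\]
Hence $(\int J\cdot\nabla v)^2\le\int\kappa_1\abs{\nabla v}^2\int\kappa_2^{-1}\abs J^2$.

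For a.e.\ $p\in\Gamma'$, the mean of $\abs{\kappa_j-\kappa_j(p)}$ over small half-balls centred at $p$ tends to $0$, where $\kappa_j(p)$ is the trace. Rescaling $v$ and $\psi$ about such a point gives
\[
 \kappa_2(p)\Big(\int J\cdot\nabla v\Big)^2\le\kappa_1(p)\int\abs{\nabla v}^2\int\abs J^2
\]
for all real $v,\psi\in C_c^\infty(\RR^n)$, with integrals over $\RR^n_+$. Take
\[
 v=\chi e^{-Nx_n}\cos Nx_1,\qquad \psi=\chi e^{-Nx_n}\sin Nx_1,
\]
where $\chi$ is a cutoff with $\chi(0)\neq0$. Then $\norm{J-\nabla v}=o(\norm{\nabla v})$ in $L^2(\RR^n_+)$ as $N\to\infty$. So $\kappa_2(p)\le\kappa_1(p)$, and the reverse inequality follows by symmetry.
\end{proof}

\end{document}
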